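# Almost geodesic surfaces in knot complements from a right-angled polyhedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leininger proved that hyperbolic knot complements in $S^3$ contain closed embedded surfaces of any prescribed genus $g\ge3$ with arbitrarily small principal curvatures. We give a short, explicit proof that works for every $g\ge2$. Four copies of a right-angled ideal polyhedron form a manifold containing a closed totally geodesic surface. Cancelling twists in a link diagram shows that arbitrarily long Dehn fillings of this manifold are knot complements.

## 1. Introduction

**Theorem.** *For every integer $g\ge 2$ and every $\varepsilon>0$, there is a hyperbolic knot $K\subset S^3$ whose complement contains a closed, connected, embedded surface of genus $g$ with all principal curvatures less than $\varepsilon$ in absolute value.*

*Moreover, $K$ can be chosen so that this surface is totally geodesic for another complete metric on $S^3\setminus K$, with sectional curvatures in $(-1-\varepsilon,-1+\varepsilon)$.*

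### Previous results

For $g\ge3$, the first assertion is the main theorem of Leininger [L, Theorem 4.1], and the second is [L, Theorem 4.2]. His proof starts with an eleven-component link whose hyperbolicity is verified by computer. It uses the orbifold theorem to reach every $g\ge3$, and a Mostow rigidity argument to straighten a surface. It then follows the link through twists along intersecting annuli and discs, passes to cyclic branched covers, and applies hyperbolic Dehn filling.

Purcell and Souto [PS] proved that every one-ended hyperbolic 3-manifold with finitely generated fundamental group that embeds in $S^3$ is a geometric limit of knot complements. They note that this produces surfaces with arbitrarily small principal curvatures. Their proof uses the tameness, density and ending lamination theorems. A constructive version is due to Fuchs, Purcell and Stewart [FPS], but its knots lie in the double of the given manifold rather than in $S^3$.

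Leininger's motivation was the conjecture of Menasco and Reid [MR] that no hyperbolic knot complement contains a closed embedded totally geodesic surface. DeBlois, Gharagozlou and Hoffman [DGH] disproved it with four knots found by computer search, one of which they also verify by hand. These individual examples do not give the theorem in every genus.

### What is new

The contribution is the proof. We keep Leininger's final step, which is to fill all but one cusp of a manifold containing a totally geodesic surface. We replace the whole construction of the manifold and its fillings.

- The hyperbolic structure comes from one polyhedron, constructed with the intermediate value theorem.
- The surface is the fixed set of a visible isometry.
- The filling slopes are given by one table, and $S^3$ is recognized by reducing a plane graph to a tree.

No hyperbolization theorem, rigidity argument or computer calculation is needed, and no result of [L] is used. The only deep input is Thurston's Dehn filling theorem, which [L] also uses. The proof includes $g=2$ at no cost, although that case can also be deduced from [PS]. We do not treat the separate results of [L] on two-component links and acylindricity.

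The individual techniques are classical. Reflections are used to produce geodesic surfaces in [MR]. Gluing four right-angled polyhedra, and obtaining such polyhedra from circle patterns, go back to Thurston [T, §6.8 and Chapter 13]. Inserting tangles at the vertices of a polyhedron is Conway's idea [C], and lifting them to Dehn fillings is the Montesinos trick [M]. See [AE] for the case of the octahedron. Our graph moves are the series and parallel laws for resistances, as in [GK].

## 2. The results we quote

**Hyperbolic Dehn filling** ([T, Chapter 5]; [BP, Chapter E]). Let $(M,\sigma)$ be a complete orientable hyperbolic 3-manifold of finite volume. Let $M_n$ be obtained by filling a fixed set of cusps, and suppose that on each of these cusps the slopes for different $n$ are different. Then, for large $n$, the manifold $M_n$ has a complete finite-volume hyperbolic metric $\sigma_n$. For each relatively compact open set $U\subset M$ and all large $n$, there are smooth embeddings $f_n:U\to M_n$ such that $f_n^*\sigma_n\to\sigma$ in $C^\infty$ on compact subsets of $U$.

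**Rational tangles** ([C]; [KL, Theorem 1 and §2]). Rational tangles $[r]$ are classified, up to isotopy fixing the boundary, by their fractions $r\in\mathbb Q\cup\{\infty\}$. The tangle $[0]$ is two horizontal arcs, $[\infty]$ is two vertical arcs, and $[n]$ is a horizontal row of $n$ half-twists. A rational tangle is unchanged up to isotopy by a half-turn in the plane. Write $+$ for horizontal juxtaposition and $*$ for vertical stacking. For an integer $n$, and with the factors in either order,
$$[n]+[r]=[n+r],\qquad [1/n]*[r]=\big[(n+1/r)^{-1}\big].\tag{1}$$

**The Montesinos trick** [M]. The double cover of a ball branched along $[r]$ is a solid torus. Different fractions $r$ give different meridian slopes on its boundary, the double cover of the sphere branched at the four endpoints.

## 3. The polyhedron

Fix $g\ge2$, and put $m=g+1$ and $\theta=\pi/m$. Indices $k$ are taken modulo $m$. For $R,H>0$, let $\Pi$ be the set of $(z,h)\in\mathbb C\times\mathbb R$ satisfying
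$$\operatorname{Re}\big(ze^{-2k\theta i}\big)\le R\cos\theta,\qquad \frac{\operatorname{Re}\big(ze^{-(2k+1)\theta i}\big)}{R}+\frac{|h|}{H}\le1\qquad\text{for all }k.$$
This is a vertical prism over a regular $m$-gon, sharpened to a point at both ends. Its vertices are
$$o^\pm=(0,\pm H),\qquad t_k^\pm=\big(R\cos\theta\,e^{2k\theta i},\ \pm H\sin^2\theta\big),\qquad s_k=\big(Re^{(2k+1)\theta i},0\big).$$
Its $6m$ edges are
$$a_k^\pm=o^\pm t_k^\pm,\qquad b_k^\pm=t_k^\pm s_{k-1},\qquad c_k^\pm=t_k^\pm s_k.$$
Its faces are the kites $Q_k^\pm=o^\pm t_k^\pm s_kt_{k+1}^\pm$ and the vertical rhombi $W_k=s_{k-1}t_k^+s_kt_k^-$.

Let $\Gamma$ be the 1-skeleton of $\Pi$. It is drawn unrolled below. All copies of $o^+$ are identified, as are all copies of $o^-$.

```
            o+          o+
           a|     Q+   a|
            t+          t+
        b/     \c   b/     \c
 ...  s     W     s     W     s  ...
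        b\     /c   b\     /c
            t-          t-
           a|     Q-   a|
            o-          o-
```

**Lemma 1.** *For suitable $R$ and $H$, every edge of $\Pi$ is tangent to the unit sphere at an interior point of the edge.*

*Proof.* By symmetry it suffices to treat $a_0^+$ and $c_0^+$. Write $z=x+iy$. For $R\ge1$, define $H>0$ by
$$\frac{\cos^2\theta}{R^2}+\frac1{H^2}=1.$$
The edge $a_0^+$ is the part $0\le x\le R\cos\theta$ of the line $x\cos\theta/R+h/H=1$ in the plane $y=0$. This line is tangent to the unit sphere at $x=\cos\theta/R$, which is interior to the edge whenever $R>1$.

The edge $c_0^+$ is the hypotenuse of a right triangle in the plane $x=R\cos\theta$. The right angle is at $(R\cos\theta,0,0)$, and the legs have lengths $R\sin\theta$ and $H\sin^2\theta$. So the point of this edge nearest the origin is interior, and its squared distance from the origin is
$$d(R)=R^2\cos^2\theta+\left(\frac1{R^2\sin^2\theta}+\frac1{H^2\sin^4\theta}\right)^{-1}.$$
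At $R=1$ we have $H=1/\sin\theta$, so $d(1)=\cos^2\theta+\frac12\sin^2\theta<1$. Clearly $d(1/\cos\theta)>1$. Hence $d(R)=1$ for some $R>1$. ∎

Fix these values. Let $p_e$ be the point of tangency on the edge $e$, and let $P$ be the convex hull of all the $p_e$. In the Klein model of $\mathbb H^3$, this is an ideal polyhedron.

If $v$ is an endpoint of $e$, then $(v-p_e)\cdot p_e=0$. So $p_e$ lies on the polar plane $\{w:w\cdot v=1\}$ of $v$. Thus $P$ is obtained from $\Pi$ by cutting off each vertex along its polar plane. It has a *black* face for each vertex of $\Pi$ and a *white* face inside each face of $\Pi$. Its 1-skeleton is the medial graph of $\Gamma$: there is a four-valent vertex for each edge of $\Gamma$, and an edge for each corner of a face of $\Gamma$.

Each edge of $P$ lies between a black face, in the polar plane of some $v$, and a white face whose plane passes through $v$. In the Klein model, two planes are perpendicular when one contains the pole of the other. Therefore **$P$ is right-angled**.

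## 4. The manifold and the surface

Take four copies of $P\cap\mathbb H^3$, indexed by $u\in(\mathbb Z/2)^2$. Using the identity map, glue copy $u$ to copy $u+(1,0)$ along every black face, and to copy $u+(0,1)$ along every white face. Call the result $M$.

Equivalently, first double $P\cap\mathbb H^3$ along its black faces. Since $P$ is right-angled, this gives a complete manifold with totally geodesic boundary. Then double along that boundary. So $M$ is a complete orientable hyperbolic 3-manifold of finite volume, with one cusp for each edge of $\Gamma$.

The quotient of $M$ by $u\mapsto u+(1,1)$ consists of two copies of $P\cap\mathbb H^3$ glued along all their faces. Identifying the double of the ball $P$ with $S^3$, we obtain a double cover
$$M\longrightarrow S^3\setminus\{\text{vertices of }P\},\qquad\text{branched along the edges of }P.\tag{2}$$

**Lemma 2.** *$M$ contains a closed, connected, orientable, embedded totally geodesic surface $F$ of genus $g$.*

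*Proof.* The reflection $h\mapsto-h$ is a hyperbolic isometry preserving $P$ and its colouring. Applying it in all four copies gives an isometry of $M$. Its fixed set $F$ is embedded and totally geodesic, and consists of the four copies of $D=P\cap\{h=0\}$.

The edges of $\Pi$ meet $\{h=0\}$ only at their endpoints. So $D$ contains no ideal vertex of $P$ and is compact in $\mathbb H^3$. It is a $2m$-gon, with one side in the black face at each $s_k$ and one in the white face in each $W_k$.

The double of $D$ is a sphere. By (2), $F$ is a double cover of this sphere branched at $2m$ points. It is therefore closed, connected and orientable, of genus $m-1=g$. ∎

## 5. The fillings

Let $\Delta$ be a graph in an oriented sphere $S^2\subset S^3$, with edges labelled by elements of $\mathbb Q\cup\{\infty\}$. Define a link $L(\Delta)$ as follows. Start with the boundary of a thin regular neighbourhood of $\Delta$ in $S^2$. View each edge as horizontal, and replace the two arcs running alongside it by $[r]$, where $r$ is its label.

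The following moves do not change the isotopy class of $L(\Delta)$.

- **Deletion.** Delete an edge labelled $\infty$.
- **Series.** Suppose two edges labelled $n$ and $-n$, with $n\in\mathbb Z$, form a path with distinct ends whose middle vertex has degree two. Contract this path to a point.
- **Parallel.** Suppose two edges labelled $1/n$ and $r$, with $n\in\mathbb Z$, bound a bigon face. Replace them by one edge labelled $(n+1/r)^{-1}$.

Indeed, by the definitions of $[\infty]$ and $[0]$, we may delete an edge labelled $\infty$ and contract a non-loop edge labelled $0$. Edges in series give a sum of tangles, and edges bounding a bigon give a vertical stack. So the last two moves follow from (1).

For an integer $n\ge2$, put $q=n/(1-n^2)$. We need two cases of the parallel move:
$$\{1/n,\ q\}\ \longmapsto\ n,\qquad\qquad \{1/n,\ -1/n\}\ \longmapsto\ \infty.\tag{3}$$
Let $\Gamma_n$ be $\Gamma$ with the following labels.

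| | $a_k^+$ | $b_k^+$ | $c_k^+$ | $a_k^-$ | $b_k^-$ | $c_k^-$ |
|---|---|---|---|---|---|---|
| $k=1$ | $n$ | $\infty$ | $-n$ | $n$ | $q$ | $1/n$ |
| $2\le k\le m$ | $1/n$ | $q$ | $-n$ | $n$ | $-1/n$ | $1/n$ |

On every edge except $b_1^+$, the label is an injective function of $n\ge2$.

**Lemma 3.** *$L(\Gamma_n)$ is the unknot.*

*Proof.* Delete $b_1^+$. We now collapse the upper half of the graph in steps $k=1,\dots,m$. At the start of step $k$, the vertex $t_k^+$ has degree two, and its edges $a_k^+,c_k^+$ are labelled $n,-n$. For $k=1$ this holds by the table.

At step $k$, contract $a_k^+$ and $c_k^+$ by the series move. This merges $t_k^+$ and $s_k$ into $o^+$. The ends of the path are distinct because, among the $s_j$, only $s_1,\dots,s_{k-1}$ have been merged into $o^+$ so far.

If $k<m$, the face $Q_k^+$ had edges $a_k^+,c_k^+,b_{k+1}^+,a_{k+1}^+$. It has now become a bigon with labels $q$ and $1/n$. By (3), we may delete $b_{k+1}^+$ and relabel $a_{k+1}^+$ by $n$. This is the situation required for step $k+1$.

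After step $m$, all upper edges are gone and every $s_k$ has been merged into $o^+$. Each pair $b_k^-,c_k^-$ now bounds a bigon face, the remnant of $W_k$. By (3), the pair with $k=1$ becomes one edge labelled $n$. Each other pair becomes an edge labelled $\infty$, which we delete.

What remains is a tree. It consists of the edges $a_1^-,\dots,a_m^-$ and one edge from $t_1^-$ to $o^+$, all labelled $n$. Its link bounds the embedded surface made of one disc for each vertex and one band with $n$ half-twists for each edge. Since the graph is a tree, this surface is a disc. ∎

## 6. Proof of the theorem

**The knots.** The 1-skeleton of $P$ is the medial graph of $\Gamma$. So $L(\Gamma_n)$ is obtained from that 1-skeleton by inserting a rational tangle in a small ball $B_e\subset S^3$ around each vertex $p_e$.

Consider the double cover of $S^3$ branched along $L(\Gamma_n)$. By Lemma 3, it is $S^3$. Outside the balls $B_e$ it agrees with the cover (2). This is because the complement of the balls is simply connected, so a double cover of it is determined by its branch set. Over each $B_e$ it is a solid torus, by the Montesinos trick. We have thus written $S^3$ as a Dehn filling of all the cusps of $M$.

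Let $K_n\subset S^3$ be the core of the solid torus belonging to the edge $b_1^+$. Then $S^3\setminus K_n$ is obtained from $M$ by filling all the other cusps. On each of these cusps, different values of $n$ give different fractions, and hence different slopes.

Let $\sigma$ be the metric of $M$, and let $U$ be a relatively compact open neighbourhood of the surface $F$ of Lemma 2. By the Dehn filling theorem, for large $n$ the knot $K_n$ is hyperbolic, and there are embeddings $f_n:U\to S^3\setminus K_n$ such that the pulled-back hyperbolic metrics $\tau_n=f_n^*\sigma_n$ converge smoothly to $\sigma$ on compact sets.

**Principal curvatures.** In local coordinates with $F=\{x_3=0\}$, the second fundamental form of $F$ for a metric $\tau$ has entries
$$\frac{dx_3\big(\nabla^\tau_{\partial_i}\partial_j\big)}{|dx_3|_\tau},\qquad i,j\in\{1,2\}.$$
These depend continuously on $\tau$ and its first derivatives, and they vanish for $\tau=\sigma$. Since $F$ is compact, its principal curvatures for $\tau_n$ tend uniformly to zero. They are the principal curvatures of the closed embedded genus $g$ surface $f_n(F)\subset S^3\setminus K_n$. This proves the first assertion.

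**The pinched metric.** Choose a smooth compactly supported function $\chi:U\to[0,1]$ equal to $1$ near $F$. On $f_n(U)$, replace $\sigma_n$ by the push-forward of
$$\chi\sigma+(1-\chi)\tau_n.$$
The new metric agrees with $\sigma_n$ outside the compact set $f_n(\operatorname{supp}\chi)$, so it is complete. It makes $f_n(F)$ totally geodesic. On the support of $\chi$, the displayed metrics converge to $\sigma$ in $C^2$. The sectional curvatures therefore tend uniformly to $-1$, which proves the second assertion. ∎
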